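\documentclass[twocolumn,prb,amsmath,amssymb]{revtex4}

\begin{document}

\title{The soft potential model as the exact low-energy limit of interacting unstable cores}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The unstable core picture of the soft modes in glasses treats one core at a time, held in place by an elastic medium. The same medium couples the cores through a $1/r^3$ interaction which is not summable. This paper proves that the ground state of a small but finite concentration of cores, with the full interaction, obeys the soft potential model at low energies, uniformly in the sample size. The quartic form of the potentials and their flat distribution are derived, with exact expressions for the parameters. The double wells are true double wells of the many-core landscape and follow the $V_b^{1/4}$ barrier law. The vibrations remain sharp in the presence of the sound waves.
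\end{abstract}

\maketitle

At low temperatures, a glass has many more excitations than its sound waves \cite{zepo}. There are two-level systems below 1 K \cite{tun}, and soft vibrations and low-barrier relaxations above. The soft potential model \cite{spm,ramos} describes all three with two postulates. The first is that each soft mode has a potential $W(D_1x+D_2x^2+x^4)$. The second is that the modes have a constant density in the $D_1,D_2$-plane.

Simulations find the resulting $\omega^4$ density of localized vibrations \cite{ldb}, show that these vibrations have an unstable core \cite{core}, and suggest a density proportional to $V_b^{1/4}$ for low barriers $V_b$ \cite{krl}. Building on Ref.~\cite{buscho}, Buchenau \cite{bu} described the core by a cosine potential, balanced by the Eshelby \cite{eshelby} forces of the surroundings, and calculated $W$. In that work the cores are independent and the flat distribution is an input.

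The flat distribution is understood for a single random coordinate \cite{ikp,gc}. For elastically interacting oscillators there is an approximate theory \cite{gps} and a mean-field model without distances or sound waves \cite{mf}. Even in the mean-field model, a complete derivation of the $\omega^4$ law in the phase with double wells is reported to be lacking \cite{pld}. Its barrier law has recently been obtained from the $\omega^4$ law by a scaling argument and confirmed numerically \cite{slb}.

The real elastic interaction has a difficulty of its own. Its absolute sum diverges logarithmically, it creates resonances on all length scales \cite{levitov}, and it lets a small displacement flip distant two-level systems \cite{dip}. Each flip puts a kink into the relaxed potential of a core. In a large sample, it is not obvious that this potential has a fourth order expansion at all.

The present paper proves both postulates for interacting cosine cores in three dimensions, without truncating the interaction. It then obtains $W$, the barrier law and the vibrational resonances of the interacting system.

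Consider $N$ spherical cores of radius $a$ in an infinite isotropic elastic medium. Their positions $\mathbf X_j$ are fixed and arbitrary, with mutual distances of at least $\ell\geq4a$. We take $\ell$ as the unit of length and set $\phi=(a/\ell)^3$. Core $j$ has a coordinate $y_j$, an inertia $m>0$ and a stress-free strain $y_j\mathsf S_j$, with arbitrary bounded tensors $\mathsf S_j$. With the medium relaxed, the energy is
\begin{equation}\label{model}
E(y)=\tfrac12\,y\cdot Ky+\sum_jv_j\cos(y_j-\theta_j),
\end{equation}
where $K=\mathrm{diag}(k_j)+J$. The $k_j$ are the outer force constants, including the effect of local disorder. The Eshelby interaction has $J_{jj}=0$ and
\begin{equation}
J_{jl}=\phi\left[\mathsf S_j:\Gamma(\mathbf X_{jl}):\mathsf S_l+O(|\mathbf X_{jl}|^{-4})\right],
\end{equation}
with $\mathbf X_{jl}=\mathbf X_j-\mathbf X_l$. The kernel $\Gamma$ consists of second derivatives of the elastic Green function. It is therefore smooth away from the origin, homogeneous of degree $-3$, and has zero angular average. A single core with $\theta=0$ and $k=v=v_4$ has the potential $v_4U(y)$ of Ref.~\cite{bu}, where
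\begin{equation}
U(y)=\cos y-1+y^2/2.
\end{equation}

All $k_j,v_j,\theta_j$ are independent, and $\theta_j$ is uniform. The point $(v\cos\theta,v\sin\theta)$ has a continuous density $p$ in the plane, which vanishes for $v>v_m$. The $k_j$ have a positive density $q$ on $[1,\infty)$ with bounded $q'/q$, for instance an exponential one. Its lower edge fixes the energy unit. We require $p>0$ for some $v>1$, so that some cores can cancel their outer force constant.

Let $y^*$ be the ground state, and let $c_j$ and $t_j$ be the second and third derivatives of the $j$th cosine there. A displacement $x=y-y^*$ costs the energy
\begin{align}\label{H}
H(x)={}&\tfrac12\,x\cdot Kx+\sum_jc_j(1-\cos x_j)\nonumber\\
&+\sum_jt_j(x_j-\sin x_j),
\end{align}
with the Hessian $A=K+\mathrm{diag}(c_j)$. The relaxed potential of core $i$ is
\begin{equation}
\Psi(z)=\min\{H(x):\ x_i=z\}.
\end{equation}
The minimum is global, so it includes every flip of other cores.

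The linear response to a force on core $i$ has the shape $r_j=(A^{-1})_{ji}/(A^{-1})_{ii}$. Define
\begin{align}\label{coef}
\kappa&=1/(A^{-1})_{ii},\qquad\tau=\sum_jt_jr_j^3,\nonumber\\
\chi&=-\sum_jc_jr_j^4-3\,T\cdot A'^{-1}T,
\end{align}
where a prime denotes the omission of core $i$ and $T_j=t_jr_j^2$ for $j\neq i$. If $\mathbf u_j$ is the Eshelby displacement field for $y_j=1$ and $\rho_m$ the mass density, the mass of the mode is
\begin{equation}\label{mass}
M=m\sum_jr_j^2+\rho_m\int\Big|\sum_jr_j\mathbf u_j\Big|^2d^3X.
\end{equation}

We call $i$ a center if $|r_j|<1$ for all $j\neq i$. If $|r_j|\geq1$, the positivity of $A^{-1}$ gives $\kappa_j<\kappa_i$. Repeating this step leads from every other core to a softer center.

The main result holds for all $\phi\leq\phi_0$, where $\phi_0>0$ does not depend on $N$ or on the arrangement of the cores. It concerns the centers with $\kappa$ of order $\varepsilon^2$ in the limit $\varepsilon\to0$. First, for any fixed $L$, all but a vanishing fraction of them have
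\begin{equation}\label{quartic}
\Psi(z)=\frac\kappa2z^2+\frac\tau6z^3+\frac\chi{24}z^4+o(\varepsilon^4),\quad|z|\leq L\varepsilon.
\end{equation}
Second, the probability that $i$ is a center with given coefficients is asymptotically
\begin{equation}\label{law}
\mathbf 1[\tau^2\leq3\kappa\chi]\;\kappa\,d\kappa\,d\tau\;d\nu_i(\chi,M).
\end{equation}
The measure $\nu_i$, given in eq.~(\ref{nu}), lives on $\chi>0$, and its total weight lies between two positive constants. Precisely, let $F(\kappa/\varepsilon^2,\tau/\varepsilon,\chi,M)$ be bounded, uniformly continuous, and zero for large first argument. Then its average, restricted to the event that $i$ is a center, differs from its integral with (\ref{law}) by $o(\varepsilon^5)$. Both limits are uniform in $N$, in $i$ and in the arrangement, so the sample may be made infinite first.

The proof starts from the exact distribution of the ground state, bounds the linear and the nonlinear response of the surroundings of a core, and then inserts the core. Throughout, $C$ and $\beta$ denote positive constants with the same uniformity, $\langle\cdot\rangle$ is the disorder average, $\|u\|_s^s=\sum_j|u_j|^s$, $e_j$ is a unit vector, and $w_j=1+|\mathbf X_j-\mathbf X_i|$.

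We need one standard theorem \cite{cz}. Convolution with a kernel like $\Gamma$, and the Hardy--Littlewood maximal operator, are bounded on $L^s(\mathbb R^3)$ with the weight $(1+|\mathbf X|)^{\gamma s}$ if $s>1$ and $-3<\gamma s<3(s-1)$. In that range it gives
\begin{equation}\label{cz}
\|w^\gamma Ju\|_s\leq C\phi\,\|w^\gamma u\|_s.
\end{equation}
To see this, spread each source $u_l\mathsf S_l$ over a ball of radius $1/4$, convolve, and average over the ball around $\mathbf X_j$. The resulting matrix differs from $J/\phi$ by at most $C(1+|\mathbf X_{jl}|)^{-4}$, and this error is dominated by the maximal operator. Only five pairs $(s,\gamma)$ will be used: $(2,0)$, $(\frac{19}{10},1)$, $(\frac{19}{10},\frac43)$, $(\frac{20}{19},0)$ and $(\frac{20}{19},-\frac52)$. The first allows us to assume that $J$ has norm at most $1/2$, so $K\geq1/2$.

To find the distribution of the ground state, put $\alpha=y-\theta$, so that $t_j=v_j\sin\alpha_j$ and $c_j=-v_j\cos\alpha_j$. The force balance $Ky=t$ reads $\theta=K^{-1}t(\alpha)-\alpha$ modulo $2\pi$. This map of the torus has the Jacobian $|\det A|/\det K$, and a solution is a ground state exactly if $H\geq0$ everywhere. The ground state is unique for almost every $\theta$, because $\min E-\theta\cdot K\theta/2$ is concave in $\theta$ and hence differentiable almost everywhere. The change of variables gives
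\begin{equation}\label{exact}
dP=\mathbf 1[H\geq0]\,\frac{\det A}{\det K}\prod_jq(k_j)p(t_j,c_j)\,dk_jdt_jdc_j.
\end{equation}
This is the many-coordinate form of the Jacobian and stability factors of Ref.~\cite{gc}.

Now $\det A=\kappa\det A'$ and $\det K=\tilde k\det K'$, where $b_j=J_{ji}$ and $\tilde k=k_i-b\cdot K'^{-1}b\geq1/2$. Also, $H\geq0$ is equivalent to $H'\geq0$ together with $\Psi\geq0$. Dropping the index $i$, we obtain
\begin{equation}\label{cavity}
dP=dP'\;\mathbf 1[\Psi\geq0]\,\frac{\kappa}{\tilde k}\,q(k)p(t,c)\,dk\,dt\,dc.
\end{equation}
Here $P'$ is the ground state distribution of the sample without core $i$, which we call the surroundings. Moreover,
\begin{align}
\Psi(z)&=\tfrac12kz^2+c(1-\cos z)+t(z-\sin z)+R(z),\nonumber\\
R(z)&=\min_x\,[H'(x)+z\,b\cdot x].\label{R}
\end{align}
The reaction $R$ depends only on the surroundings. These are again a system of the type (\ref{model}), and we omit their primes until eq.~(\ref{peano}) has been proved.

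For the linear response, fix all variables in (\ref{exact}) except $k_j$. Raising $k_j$ by $\xi$ adds $\xi x_j^2/2$ to $H$, so the allowed values form a half line $k_j=k_*+\xi$, $\xi\geq0$. On it, $\kappa_j=1/(A^{-1})_{jj}=\kappa_*+\xi$ with $\kappa_*\geq0$, and
\begin{equation}
\sigma_j\equiv\inf_x2H(x)/x_j^2\geq\xi.
\end{equation}
The density of $\xi$ is proportional to $(\kappa_*+\xi)\tilde q(\xi)$, where $\tilde q=q/\tilde k_j$ has a bounded logarithmic derivative.

Let $u=A^{-1}f$ for a nonrandom force $f$. By Cramer's rule, $\kappa_ju_j$ is independent of $\xi$. The conditional average of $|u_j|^s$ is thus proportional to $\int(\kappa_*+\xi)^{1-s}\tilde q\,d\xi$. For $\xi\leq1$ one has $\kappa_*+\xi\geq\xi(\kappa_*+2)/2$. Hence, for $1<s<2$, the integral over $[0,1]$ is at most a constant times the integral over $[1,2]$. For $\xi\geq1$ one has $A_{jj}\geq\kappa_j\geq1$, so $|u_j|\leq|f_j-(Ju)_j|$. Together,
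\begin{equation}\label{local}
\langle|u_j|^s\rangle\leq C\langle|f_j-(Ju)_j|^s\rangle.
\end{equation}
All these averages are finite, since the same integral bounds $\langle\kappa_j^{-s}\rangle$ and $|(A^{-1})_{jl}|\leq(\kappa_j\kappa_l)^{-1/2}$. Sum (\ref{local}) with the weights $w_j^{\gamma s}$ and use (\ref{cz}). For small $\phi$ the interaction term can be absorbed on the left, which gives
\begin{equation}\label{moment}
\langle\|w^\gamma A^{-1}f\|_s^s\rangle\leq C\|w^\gamma f\|_s^s.
\end{equation}

This is the step which controls the long range. It combines the fractional moments of Aizenman and Molchanov \cite{am} with an absorption argument like that of Meyers \cite{meyers}. In the Anderson model one needs $s<1$, where the $1/r^3$ sum diverges. Here the stability factor $\kappa_j$ permits $s>1$, where the angular cancellation of the interaction can be used.

For $s=1$ the factor $\kappa_j$ cancels completely, and $\sigma_j\geq\xi$ gives, for $\delta\leq1/2$,
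\begin{equation}\label{joint}
\left\langle\mathbf 1[\sigma_j\geq\delta]\,|u_j|/\sigma_j\right\rangle\leq C\ln(1/\delta)\,\langle|u_j|\rangle.
\end{equation}

For the nonlinear response we use the random norm $\|f\|_H=\sup_x|f\cdot x|/\sqrt{H(x)}$. For nonrandom $f$,
\begin{equation}\label{norm}
P\left(\|f\|_H>\lambda\|f\|_2\right)\leq C/\lambda^2.
\end{equation}
This follows from the statistical tilt symmetry \cite{sts}. Under the force $hf$, the ground state is $y(h)=hK^{-1}f+y^*(\theta-hK^{-1}f)$. The function $\mu(h)=f\cdot[y(h)-y(0)]$ is therefore nondecreasing with stationary increments. At fixed $k$ and $v$, its mean slope is $f\cdot K^{-1}f\leq2\|f\|_2^2$. The maximal ergodic inequality \cite{wiener} states that $\mu_*=\sup_h\mu(h)/h$ exceeds $\lambda$ times the mean slope with probability at most $C/\lambda$. Finally,
\[
hf\cdot x-H(x)\leq\int_0^h\mu\,dh'\leq\mu_*h^2/2
\]
for all $h$ and $x$, so $\|f\|_H^2\leq2\mu_*$. This proves (\ref{norm}). In particular, $\langle\|f\|_H^s\rangle\leq C\|f\|_2^s$ for $s<2$, and $P(\sigma_j<\delta)\leq C\delta$.

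We can now expand the reaction, for any nonrandom $b$ with $|b_j|\leq w_j^{-3}$. Call a random variable tame if it has a uniformly bounded moment of some positive order. Sums, products and positive powers of tame variables are tame. We write $O_*(\zeta)$ for a quantity bounded by $\zeta$ times a tame variable. With $r=-A^{-1}b$ and $T_j=t_jr_j^2$, set
\begin{align}
R_2&=b\cdot r,\qquad R_3=\sum_jt_jr_j^3,\nonumber\\
R_4&=-\sum_jc_jr_j^4-3\,T\cdot A^{-1}T,
\end{align}
and $\Pi(z)=R_2z^2/2+R_3z^3/6+R_4z^4/24$. The claim is that there is a tame $Z\geq1$ with
\begin{equation}\label{peano}
|R(z)-\Pi(z)|\leq|z|^{17/4}\quad\text{for }|z|\leq1/Z.
\end{equation}

Take $s=19/10$. Since $\sum_lw_l^{-5s/3}$ converges, eqs.~(\ref{moment}) and (\ref{norm}) bound the $s$th moment of
\begin{align}
Y={}&1+\|w^{4/3}r\|_2+\sup_lw_l^{-5/3}\|e_l\|_H\nonumber\\
&+\sup_lw_l^{-8/3}\|wA^{-1}e_l\|_2.
\end{align}
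The second order response $\tilde r=-A^{-1}T/2$ obeys $\|w\tilde r\|_2\leq CY^3$, and $R_2,R_3,R_4$ are tame.

Let $|z|\leq\zeta\leq1/2$, $H_z(x)=H(x)+z\,b\cdot x$ and $\bar x=zr+z^2\tilde r$. Taylor expansion of (\ref{H}) gives
\begin{equation}\label{upper}
R(z)\leq H_z(\bar x)=\Pi(z)+O_*(\zeta^5).
\end{equation}
It remains to show that no rearrangement does appreciably better.

For this we cut the trial displacement off at $\rho=\zeta^{-3}$. Let $\eta_j$ be $1$ for $w_j\leq\rho$, zero for $w_j\geq2\rho$, and linear in $w_j$ in between. Put $\hat x_j=\eta_j\bar x_j$. Then $\|\hat x-\bar x\|_2=O_*(\zeta^4)$. Since $A\bar x=-zb-z^2T/2$, the vector $k_j\bar x_j$ has length $O_*(\zeta)$. The same therefore holds for $\nabla H_z$ on the segment from $\hat x$ to $\bar x$, and
\begin{equation}\label{cut}
H_z(\hat x)=\Pi(z)+O_*(\zeta^5).
\end{equation}

The residual force at $\hat x$ is
\begin{equation}\label{res}
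f=\nabla H_z(\hat x)=z(1-\eta)b+[J,\eta]\bar x+f^a,
\end{equation}
where the anharmonic part $|f_j^a|$ is at most a constant times
\[
z^2r_j^2\,\mathbf 1[w_j>\rho]+|z^3r_j\tilde r_j|+z^4\tilde r_j^2+|\bar x_j|^3.
\]
Consequently $\|f^a\|_H\leq Y\sum_jw_j^{5/3}|f_j^a|=O_*(\zeta^3)$. The first term of (\ref{res}) is nonrandom and has the norm $O_*(\zeta\rho^{-3/2})$ by (\ref{norm}).

The columns $g_l=[J,\eta]e_l$ of the commutator are also nonrandom. They obey $\|g_l\|_2\leq C/\rho$, because $|\eta_j-\eta_l|\leq|\mathbf X_{jl}|/\rho$, and $\|g_l\|_2\leq C\rho^{3/2}w_l^{-3}$ for $w_l>4\rho$. Hence $\sum_lw_l^{-s}\langle\|g_l\|_H^s\rangle\leq C\rho^{3-2s}$, and
\begin{align*}
\|[J,\eta]\bar x\|_H&\leq\|w\bar x\|_2\Big(\sum_lw_l^{-s}\|g_l\|_H^s\Big)^{1/s}\\
&=O_*(\zeta\rho^{-8/19}).
\end{align*}
Since $1+24/19>9/4$, we have $\|f\|_H=O_*(\zeta^{9/4})$.

Next we transfer the stability of the ground state to $\hat x$. A shift by $\hat x_j$ changes the curvature of a cosine by at most $v_m|\hat x_j|$. Every displacement $d$, however large, has $d_j^2\leq2H(d)/\sigma_j$. Therefore
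\begin{align}\label{transfer}
H_z(\hat x+d)&\geq H_z(\hat x)+f\cdot d+(1-\Theta)H(d),\\
\Theta&=v_m\sum_{j\in B}|\hat x_j|/\sigma_j,\nonumber
\end{align}
where the ball $B=\{j:w_j\leq2\rho\}$ contains at most $C\zeta^{-9}$ cores.

Outside an event of probability $C\zeta$, all $\sigma_j$ in $B$ exceed $\zeta^{10}$. By (\ref{joint}), the factors $1/\sigma_j$ then cost only $C\ln(1/\zeta)$ in the following averages. For the part $zr$ of $\bar x$, H\"older's inequality and (\ref{moment}) give
\[
\sum_{j\in B}\langle|r_j|\rangle\leq|B|^{1/20}\langle\|r\|_{20/19}\rangle\leq C\zeta^{-9/20}.
\]
For the part $z^2\tilde r$, use $|\tilde r_j|\leq CY^2\sum_lw_l^{-8/3}|(A^{-1})_{jl}|$. The average of the last sum is at most
\[
\|w^{-1/6}\|_{20}\,\langle\|w^{-5/2}A^{-1}e_j\|_{20/19}\rangle\leq Cw_j^{-5/2},
\]
and $\sum_Bw_j^{-5/2}\leq C\zeta^{-3/2}$. Outside the exceptional event, it follows that $\Theta=O_*(\zeta^{1/2}\ln(1/\zeta))$.

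Thus $\Theta\leq1/2$ for all $|z|\leq\zeta$, with probability at least $1-C\zeta^\beta$. In that case (\ref{transfer}) gives $R(z)\geq H_z(\hat x)-\|f\|_H^2/2$. With (\ref{upper}) and (\ref{cut}), $R-\Pi=O_*(\zeta^{9/2})$. So the probability that $|R-\Pi|$ exceeds $(\zeta/2)^{17/4}$ anywhere in $|z|\leq\zeta$ is at most $C\zeta^\beta$. Summation over $\zeta=1/2,1/4,\ldots$ proves (\ref{peano}).

We now insert core $i$ with eq.~(\ref{cavity}). The coefficients (\ref{coef}) are
\begin{equation}
\kappa=k+c+R_2,\quad\tau=t+R_3,\quad\chi=-c+R_4,
\end{equation}
so $dt\,dc=d\kappa\,d\tau$. The mass $M$ and the property of being a center depend only on the surroundings.

Rare surroundings cannot dominate the soft centers. Let $n=1+\sum_{j\neq i}r_j^4$. The trial displacement $zr$ gives $\Psi\leq\kappa z^2/2+\tau z^3/6+v_mnz^4/24$, so $\Psi\geq0$ requires
\begin{equation}\label{window}
\tau^2\leq3v_mn\kappa.
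\end{equation}
Integration of (\ref{cavity}) over $k$, $\tau$ and $\kappa\leq\kappa_0$ therefore gives at most
\begin{equation}\label{ui}
C\,n^{1/2}\kappa_0^{5/2}\,dP'.
\end{equation}
For a center, each $r_j^4$ is at most one. At least half of their sum $n-1$ then lies outside the nearest $(n-1)/2$ cores. Since also $r_j^4\leq|r_j|^s$, one has $(n-1)^{1+4s/9}\leq C\|w^{4/3}r\|_s^s$. With $s=19/10$, eq.~(\ref{moment}) yields
\begin{equation}\label{nmom}
\int_{\rm center}n^{9/5}\,dP'\leq C.
\end{equation}
By (\ref{ui}) and (\ref{nmom}), a set of surroundings of probability $\delta$ contributes at most $C\delta^{1/2}\varepsilon^5$. With an arbitrarily small error on the scale $\varepsilon^5$, we may thus take $k$ and all the tame variables to be bounded. Then $\tau=O(\varepsilon)$, and (\ref{peano}) gives (\ref{quartic}).

To evaluate the condition $\Psi\geq0$, write
\begin{align}
\Psi&=\Psi_0+\kappa(1-\cos z)+\tau(z-\sin z),\label{split}\\
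\Psi_0&=kU(z)-Q(z),\nonumber\\
Q&=R_2(1-\cos z)+R_3(z-\sin z)-R(z).\nonumber
\end{align}
The single-core potential $U$ reappears here. Near zero, $\Psi_0/U=\chi_0+O(|z|^{1/4})$, where $\chi_0=k+R_2+R_4=\chi+\kappa$. Define the threshold $k_c=\sup_{z\neq0}Q/U$. The strip $|k-k_c|\leq\delta$ contributes at most $C\delta\varepsilon^5$, which leaves two cases.

If $k<k_c-\delta$, there is a point with $\Psi_0\leq-\delta U/2$. By the expansion of $\Psi_0/U$, it can be chosen at a distance from zero which is bounded below. For small $\varepsilon$, $\Psi$ is negative there, so this case does not contribute.

If $k>k_c+\delta$, then $\Psi_0\geq\delta U$ and $\chi_0\geq\delta$. Eq.~(\ref{split}) gives $\Psi>0$ for $|z|\geq C\varepsilon/\delta$. For smaller $z$, eq.~(\ref{peano}) gives
\[
\Psi/z^2=\kappa/2+\tau z/6+\chi_0z^2/24+o(\varepsilon^2).
\]
So $\Psi\geq0$ is equivalent to $\tau^2\leq3\kappa\chi_0$, apart from a boundary strip of vanishing relative weight.

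Finally, $p(t,c)$ tends uniformly to $p(R_3,k+R_2)$. Letting $\varepsilon\to0$ and then removing the bounds and the strip, we obtain (\ref{law}) with
\begin{align}\label{nu}
\int F\,d\nu_i={}&\int_{\rm center}\!dP'\int_{\max(1,k_c)}^\infty\!dk\,\frac{q(k)}{\tilde k}\nonumber\\
&\times p(R_3,k+R_2)\,F(\chi_0,M).
\end{align}
The total weight is at most $2\max p$.

For the lower bound, note that the actual $b$ is $C\phi$ times a vector with $|b_j|\leq w_j^{-3}$. Hence $r$, $R_2$, $R_3$ and $R_4$ are $O_*(\phi)$, $O_*(\phi^2)$, $O_*(\phi^3)$ and $O_*(\phi^4)$. The rescaled eq.~(\ref{peano}), together with $|R|\leq\|b\|_H^2z^2/4$ outside its range, gives $R-R_2z^2/2-R_3z^3/6=O_*(\phi^4)z^4$ for all $z$. Thus $Q=O_*(\phi^2)\min(z^4,z^2)$, and $k_c=O_*(\phi^2)$. As $\phi\to0$, the distribution of $\chi$ under $\nu_i$ therefore tends uniformly to $q(\chi)p(0,\chi)\,d\chi/\chi$, which has positive weight. This completes the proof.

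Eq.~(\ref{law}) is the second postulate. The shift $z'=z+\tau/\chi$ turns the quartic into $d_1z'+d_2z'^2/2+\chi z'^4/24$ plus a constant, with
\begin{equation}
d_1=\frac{\tau^3}{3\chi^2}-\frac{\kappa\tau}\chi,\qquad d_2=\kappa-\frac{\tau^2}{2\chi}.
\end{equation}
The region $\tau^2\leq3\kappa\chi$ covers the $d_1,d_2$-plane once, because almost every quartic has one global minimum. The Jacobian gives $\kappa\,d\kappa\,d\tau=\chi\,dd_1\,dd_2$, a constant density at fixed $\chi$ and $M$.

The soft potential model defines its energy scale by $W=\hbar^2/2Mz_0^2=\chi z_0^4/24$, with $z'=z_0x$. So
\begin{equation}\label{W}
W=\left(\frac{\hbar^2}{2M}\right)^{2/3}\left(\frac\chi{24}\right)^{1/3},
\end{equation}
and the density per core in the $D_1,D_2$-plane is $(2\chi W^2/z_0^3)\,d\nu_i$. Without interaction $\chi=v_4$, and (\ref{W}) is the result of Ref.~\cite{bu}. With interaction, the last term of (\ref{coef}) is never positive. Evaluating the fourth order term along the fixed eigenvector, as proposed there, gives an upper bound for $W$.

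The quartic has two wells if $\tau^2>8\kappa\chi/3$. By (\ref{law}), this applies to the fraction $1-\sqrt{8/9}$, or 5.7 percent, of the centers with a given small $\kappa$, whatever $\nu_i$ is. The maximum $z_1$ and the second minimum $z_2$ obey $z_1z_2=6\kappa/\chi$ and $z_1+z_2=-3\tau/\chi$. The barrier above the ground state is
\begin{equation}
V_b=\chi z_1^3(2z_2-z_1)/72.
\end{equation}

Apart from a vanishing fraction, these are true double wells of the $N$-dimensional landscape. By (\ref{quartic}), every path crossing the plane $x_i=z_1$ costs at least $V_b-o(\varepsilon^4)$. By (\ref{upper}), the continuous path $(z,\bar x(z))$ follows the quartic to within $O(\varepsilon^5)$. Take an energy $\varepsilon^5$ above its end point at $z_2$, and consider the connected region below that energy which contains the end point. This region is bounded and confined between the planes $x_i=z_1$ and $x_i=2z_2$, so it contains a local minimum of $H$. The energy of that minimum, and the lowest pass leading to it, agree with the quartic to within $o(\varepsilon^4)$.

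To count the barriers, put $\xi=z_2/z_1$, which runs from 1 to 2. Including both signs of $z_1$, the measure $\kappa\,d\kappa\,d\tau$ becomes $(\chi^3/54)z_1^4\,\xi(\xi-1)\,d|z_1|\,d\xi$. With
\[
\int_1^2\frac{\xi(\xi-1)}{(2\xi-1)^{5/4}}\,d\xi=\frac47\left(\frac2{3^{1/4}}-1\right),
\]
the mean number of centers with $V_b\leq V$ is, for $V\to0$,
\begin{equation}\label{barrier}
N_b\simeq\frac{16}{105}\,24^{1/4}(2-3^{1/4})\,V^{5/4}\sum_i\int\chi^{7/4}d\nu_i.
\end{equation}
This is the integrated $V_b^{1/4}$ law.

No cutoff is needed in (\ref{barrier}). Any double-well quartic has $V_b\geq\kappa z_1^2/12$ and $|z_1|\geq2\kappa/|\tau|$, so (\ref{window}) gives $V_b\geq\kappa^2/(9v_mn)$. By (\ref{ui}), the weight of $V_b\leq V$ is at most $Cn^{7/4}V^{5/4}dP'$. Since $7/4<9/5$, eq.~(\ref{nmom}) makes the amplitude finite and the limit uniform.

The same distribution gives the known $T^{3/4}$ rise of the sound absorption with temperature \cite{ramos}. There are of order $T^{5/4}$ active wells, each with a squared jump of order $T^{1/2}$ and a factor $1/T$. This last step assumes independent Arrhenius relaxation and a bounded strain coupling, and is not part of the proof.

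It remains to show that the vibrations survive their mixing with the sound waves and with each other. Let $\varphi$ be a joint displacement of the medium and the cores, $(\varphi,\varphi)$ its squared length in the mass metric, and $\mathcal V(\varphi)$ twice its harmonic energy. If the field of the medium is written as $\sum_jx_j\mathbf u_j+\mathbf u'$, then $\mathcal V$ is $x\cdot Ax$ plus twice the elastic energy of $\mathbf u'$.

Let $\psi$ be the mode in (\ref{mass}), so $(\psi,\psi)=M$. The fields $\mathbf u_j$ decay as the inverse square of the distance, and their overlaps as $1/|\mathbf X_{jl}|$. The Hardy--Littlewood--Sobolev inequality, $\sum_{jl}|r_jr_l|/(1+|\mathbf X_{jl}|)\leq C\|r\|_{6/5}^2$, and H\"older's inequality give $M\leq CY^2$. Likewise, the cores with $w_j>L$ contribute a vector of squared length at most $CY^2L^{-2/3}$. For bounded $Y$ and any $\delta$, the part of $\psi$ outside a sufficiently large fixed ball thus has length below $\delta$.

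Inside that ball $\psi$ is bounded. For $x_i=0$, the $L^1$ norm of $\varphi$ in the ball is $O_*(1)\sqrt{\mathcal V(\varphi)}$. For $\mathbf u'$ this follows from the inequalities of Korn and Sobolev. For the rest, $|f\cdot x|\leq\|f\|_H\sqrt{x\cdot A'x/2}$, and we apply (\ref{norm}) in the surroundings to the $e_j$ and to the square-summable sequences $\mathbf u_j(\mathbf X)$. So, with a tame $D$,
\[
|(\psi,\varphi)|\leq\delta\sqrt{(\varphi,\varphi)}+D\sqrt{\mathcal V(\varphi)}.
\]

The exact inverse susceptibility $\kappa(\lambda)$ of core $i$ at $\omega^2=-\lambda$ is the minimum of $\mathcal V(\psi+\varphi)+\lambda(\psi+\varphi,\psi+\varphi)$ over all $\varphi$ with $x_i=0$. Since $\mathcal V(\psi+\varphi)=\kappa+\mathcal V(\varphi)$, completing the squares gives
\begin{equation}
0\leq\kappa+\lambda M-\kappa(\lambda)\leq\lambda\delta^2+\lambda^2D^2.
\end{equation}
For $\lambda$ of order $\kappa\to0$, the ratio $\kappa/\kappa(\lambda)$ thus approaches $\omega_i^2/(\omega_i^2+\lambda)$, with $\omega_i^2=\kappa/M$. This ratio is the average of $\omega^2/(\omega^2+\lambda)$ over the normalized loss spectrum of the core (the imaginary part of its susceptibility, divided by $\omega$). By the continuity theorem for Stieltjes transforms, that spectrum contracts to a line at $\omega_i$ of vanishing relative width.

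For any fixed $M_0$, eq.~(\ref{law}) gives the mean number of centers with $\omega_i\leq\omega$ and $M\leq M_0$ as
\begin{equation}\label{vib}
N_v\simeq\frac{4\sqrt3}5\,\omega^5\sum_i\int_{M\leq M_0}\chi^{1/2}M^{5/2}d\nu_i,
\end{equation}
the integrated $\omega^4$ law. At a given small $\kappa$, the fraction of centers with $M>M_0$ vanishes for large $M_0$. It is not proved here that the amplitude in (\ref{vib}) stays finite in that limit.

The result has other limits as well. It concerns the classical ground state, and $\phi_0$ has not been estimated. Eqs.~(\ref{barrier}) and (\ref{vib}) count the excitations of the centers, rather than all saddle points or all normal modes. They describe the low-energy limit and do not extend to the boson peak.

To conclude, both postulates of the soft potential model follow from the unstable core picture when the full elastic interaction between dilute cores is included. The distant two-level systems do not destroy the quartic form of the soft potentials, and the sound waves do not destroy their vibrations. At low energies, the interaction enters only through the distribution (\ref{nu}) of the fourth order term and the mass.

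\end{document}
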